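\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}\allowdisplaybreaks[4]
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}

\begin{document}
\title[Support propagation at all times]{Sharp support propagation at all times for $\Lambda$-Fleming-Viot processes and superprocesses with L\'evy motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a fixed time, the support of a $\Lambda$-Fleming-Viot process or a superprocess with L\'evy spatial motion is closed under the jumps of the motion. This can fail at exceptional times, and we determine when it fails and by how much. Let $\sigma$ be the coefficient of binary reproduction. For every L\'evy motion, the rate at which mass jumps out of the support is at most $\sigma/2$ at all times simultaneously. A given Borel set $E$ almost surely contains no exceptional time if and only if $\sigma\dim E=0$. For $\Lambda$-Fleming-Viot processes we find the Hausdorff dimension of the times at which the support fits into a translate of a given open set. For stable motion we obtain the exact minimal volume of the support and the exact rate of its collapse near extinction.
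\end{abstract}
\maketitle

\section{Introduction}
Instantaneous propagation is the typical behavior of a measure-valued population whose individuals move by jumps. Since the population is infinite, every possible jump is made at once by somebody, and the support immediately covers all the locations that can be reached. Write $S(\mu)$ for the closed support of a measure $\mu$. If the spatial motion of the process $X$ is a L\'evy process on $\R^d$ with L\'evy measure $\nu$, the property reads
\begin{equation}\label{eq:IP}
S(X(t))+S(\nu)\subset S(X(t)).
\end{equation}
For isotropic stable motion it says that the support is either empty or $\R^d$.

The theory at fixed times is well developed. Perkins \cite{P90} proved that \eqref{eq:IP} holds almost surely at each $t>0$ for superprocesses with binary branching. Evans and Perkins \cite{EP91} treated more general motions, Li and Zhou \cite{LiZ08} more general branching mechanisms, and Hughes and Zhou \cite{HZ23} the $\Lambda$-Fleming-Viot processes.

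Much less is known about the whole sample path. Perkins \cite{P90} conjectured that the superprocess with binary branching and symmetric $\alpha$-stable motion has exceptional times at which its support is compact and nonempty. Tribe \cite{T92} found such times near extinction for bounded generators and for $d=1$, $\alpha<1/2$. Hong and Mytnik proved that they form a dense set of Hausdorff dimension one, first for $\alpha<2/3$ in \cite{HM25}, and recently for all $\alpha\in(0,2)$ and $d\geq1$ in \cite{HM26}. They also showed that, at a set of times of dimension one, the support lies in any prescribed neighborhood of the extinction point.

These are existence theorems for binary branching, and they leave open the problem of describing the support at all times. What remains of \eqref{eq:IP} at an exceptional time, and how small can the support be? Which reproduction mechanisms and which motions have exceptional times at all? We know of no earlier lower bound on the volume of the support that is valid at all times, and of no result on exceptions to \eqref{eq:IP} for Fleming-Viot processes. In this paper we answer these questions.

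We measure the failure of \eqref{eq:IP} by the \emph{defect}
\begin{equation}\label{eq:defect}
\Theta(\mu):=\int\nu\{y:x+y\notin S(\mu)\}\,\mu(\dd x),
\end{equation}
the rate at which mass jumps out of the support. Since $S(\mu*\nu)$ is the closure of $S(\mu)+S(\nu)$, property \eqref{eq:IP} is equivalent to $\Theta(X(t))=0$. Let $\sigma$ be the Kingman coefficient $\Lambda(\{0\})$, or the Gaussian coefficient of the branching mechanism. Our main result, Theorem \ref{th:upper}, shows that almost surely
\begin{equation}\label{eq:law}
\Theta(X(t))\leq\sigma/2\qquad\text{for all }t>0,
\end{equation}
and that the times with defect at least $\theta\leq\sigma/2$ have dimension at most $1-2\theta/\sigma$. Both bounds are sharp (Corollary \ref{co:spectrum} and Theorem \ref{th:stable}). Conversely, if $\sigma>0$, every L\'evy motion has times of compact support inside every Borel set of positive dimension (Theorem \ref{th:compact}). Thus the analogue of Perkins' conjecture holds exactly when $\sigma>0$.

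More explicit results concern the size of the support. For a $\Lambda$-Fleming-Viot process with $\sigma>0$ and a nonempty open set $D$, the times at which the support fits into a translate of $D$ have dimension
\[
1-\frac2\sigma\inf_{x\in D}\nu\{y:x+y\notin D\},
\]
and there are none if this number is negative (Theorem \ref{th:shape}). For isotropic $\alpha$-stable motion, in either model, the volume of the support is never less than that of a ball of radius $\rho Y(t)^{1/\alpha}$. Here $Y(t)$ is the total mass and $\rho$ is an explicit constant, which we show to be optimal (Theorem \ref{th:stable}). The two support theorems of \cite{HM26} follow as special cases of our results.

The threshold $\sigma/2$ has forerunners in models without space. Schmuland \cite{S91} found the critical mutation rate below which the infinitely many alleles diffusion has times with finitely many alleles, and Berestycki et al.\ \cite{BDMZ} showed that Beta-Fleming-Viot processes have no such times. Foucart and Uribe Bravo \cite{FU14} described the zero sets of branching processes with immigration. The exponent $1-2\theta/\sigma$ is that of a squared Bessel zero set, and it enters the lower bounds of \cite{HM25,HM26} in this way.

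Our approach comes from Liu and Zhou \cite{LZ25}, who found the speed at which the support of a $\Lambda$-Fleming-Viot process with Brownian motion comes down from infinity (CDI) at time zero. They use the lookdown representation to replace the support by finitely many ancestors, count these with the speed of CDI, and compute the probability that none of them lies in a rare region. A modulus of continuity shows that the later motion is negligible. We apply this idea on all time scales preceding an arbitrary time $t$. In the Fleming-Viot case there are about $2/(\sigma u)$ ancestors at time $t-u$. If they jump into a given region at average rate $\theta$, then the probability that none does so before time $t-\ep$ is about
\[
\exp\Big(-\theta\int_\ep^1\frac{2\,\dd u}{\sigma u}\Big)=\ep^{2\theta/\sigma},
\]
and there are about $1/\ep$ choices of $t$. To make this a proof we need two further ingredients. One is a lower bound on the speed of CDI at all times simultaneously. The other replaces the modulus of continuity, which is false for jump motion: we let an ancestral line make large jumps, but each such jump reduces the size permitted for the next one.

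Section \ref{sec:2} introduces the models, their common lookdown representation and the bound on the speed of CDI, whose proof is in the Appendix. Section \ref{sec:3} contains the main results and their proofs.

We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$, and $B_r$ for the open ball of radius $r$ about the origin. The letter $C$ stands for finite constants that may change from line to line.

\section{Preliminaries}\label{sec:2}
\subsection{$\Lambda$-Fleming-Viot process and superprocess}
Let $W$ be a L\'evy process on $\R^d$ with arbitrary drift and Gaussian part and with L\'evy measure $\nu\neq0$. Put $\bar\nu(r):=\nu\{y:|y|>r\}$, so that $\bar\nu(r)\leq Cr^{-2}$ for $r\leq1$. Throughout, $X$ is one of the following processes, with spatial motion $W$ and a nonzero finite initial measure.

\smallskip
\noindent(FV) The $\Lambda$-Fleming-Viot process, where $\Lambda$ is a finite measure on $[0,1]$ with $\Lambda(\{1\})=0$. In its genealogy, any given $k\geq2$ out of $n$ lines merge at rate $\int x^{k-2}(1-x)^{n-k}\Lambda(\dd x)$. We put $\sigma:=\Lambda(\{0\})$.

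\smallskip
\noindent(SP) The superprocess with branching mechanism
\[
\psi(q)=b_0q+\frac\sigma2q^2+\int_0^\infty(e^{-qz}-1+qz)\,\Pi(\dd z),
\]
where $b_0\in\R$, $\sigma\geq0$ and $\int(z\wedge z^2)\,\Pi(\dd z)<\infty$.

\smallskip
Let $Y(t)$ be the total mass of $X(t)$, let $\zeta:=\inf\{t:Y(t)=0\}\leq\infty$, and put $Z(t):=X(t)/Y(t)$ for $t<\zeta$. In case (FV) we have $Y\equiv1$ and $\zeta=\infty$, and we let $(t_i,x_i)$ be the points of a Poisson process on $(0,\infty)\times(0,1)$ with intensity $\dd t\,x^{-2}\Lambda(\dd x)$. In case (SP) we let $t_i$ be the jump times of $Y$ and $x_i:=\Delta Y(t_i)/Y(t_i)\in(0,1)$. In the latter case the Lamperti representation \cite{CLU} gives
\begin{equation}\label{eq:lamperti}
Y(t)=L\Big(\int_0^tY(r)\,\dd r\Big),
\end{equation}
where $L$ is a spectrally positive L\'evy process with Laplace exponent $\psi$. In both cases we call $(Y,(t_i,x_i)_i)$ the \emph{environment}. On compact subsets of $[0,\zeta)$, the function $Y$ is bounded away from $0$ and $\infty$, and $\sum x_i^2$ is finite.

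\subsection{Lookdown representation}
Given the environment, place particles at levels $1,2,\ldots$ with i.i.d.\ locations of law $Z(0)$. They evolve on $[0,\zeta)$ by three independent mechanisms.
\begin{enumerate}[(i)]
\item For each $i<j$, at rate $\sigma/Y(t)$ the particle at level $i$ has a child, which is inserted at level $j$.
\item At time $t_i$, each level is selected independently with probability $x_i$. The particle at the lowest selected level has children, which are inserted at the other selected levels.
\item While at level $j$, a particle moves with the increments of $W_j$, where $W_1,W_2,\ldots$ are independent copies of $W$.
\end{enumerate}
Children start at the location of their parent. The particles already present move up to make room for them and keep their order. A particle is \emph{alive} from its birth until its level reaches infinity. The births that affect the lowest $n$ levels form a locally finite set of times, so a particle alive at time $t$ is also alive shortly after $t$.

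Let $X_j(t)$ be the location of the particle at level $j$, and $Z^{(n)}(t):=n^{-1}\sum_{j\leq n}\delta_{X_j(t)}$. The following result is due to Donnelly and Kurtz \cite[Theorem 3.2 and Section 4]{DK99}; see also \cite[Section 2]{B7}.

\begin{lemma}\label{le:DK}
Almost surely $Z^{(n)}$ converges, in a metric for the weak topology and uniformly on compact subsets of $[0,\zeta)$, to a c\`adl\`ag process $Z$. The process $YZ$, set equal to $0$ from time $\zeta$ on, is a version of $X$.
\end{lemma}

We use this version. Outside $\{t_i\}$ the jumps of $Z^{(n)}$ have total variation at most $2/n$, so $X(t)=X(t-)$ for all $t\in(0,\zeta)\setminus\{t_i\}$.

From now on $\PP$ and $\EE$ denote probability and expectation \emph{given the environment}, which is treated as deterministic. A statement proved $\PP$-a.s.\ for almost every environment holds almost surely. All probability spaces are completed.

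\subsection{Ancestral process}
For $r\leq t$, let $X_{j,t}(r)$ be the location at time $r$ of the ancestor of the particle that has level $j$ at time $t$. A particle counts as its own ancestor. Given all the births, each ancestral path $X_{j,t}$ has the increments of $W$, and distinct particles have independent increments during their lives.

Levels do not increase when an ancestral line is followed backwards. The ancestors at time $r$ of the lowest $n$ particles at time $t$ occupy an initial segment $1,\ldots,N_n(r,t)$ of levels; compare \cite[Lemma 3.1]{LZ12}. Put $N(r,t):=\lim_nN_n(r,t)\leq\infty$. This number is nondecreasing in $r$ and nonincreasing in $t$. Since $x_i<1$, it depends only on the births in the open interval $(r,t)$. A particle always lies below its descendants, and therefore
\begin{equation}\label{eq:alive}
\text{a particle with level at most $N(r,t)$ at time $r$ is alive at time $t$.}
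\end{equation}

Each birth acts on ancestral levels by a nondecreasing map that does not exceed the identity. Deleting births can therefore only increase $N_n(r,t)$. Suppose that $\sigma>0$ and $Y\leq y$ on $[a,t]$. Deleting the births (ii) and thinning the births (i), we obtain the \emph{Kingman comparison}: for $n\leq\infty$, the process $(N_n(t-u,t))_{u\leq t-a}$ is bounded above by the number of blocks of a Kingman coalescent with pair rate $\sigma/y$ started from $n$ blocks. For $n=\infty$ that number is almost surely asymptotic to $2y/(\sigma u)$ as $u\to0+$; see \cite{A99,BBL}. In particular, if $\sigma>0$, then a.s.\ $N(r,t)<\infty$ for all $0\leq r<t<\zeta$.

\begin{lemma}\label{le:freq}
For $r$ in a subinterval of $[0,\zeta)$, let $g(r,w)$ be a jointly measurable functional of a path $w$ up to time $r$, bounded for each $r$. Put
\[
g_j(r):=g(r,X_{j,r}),\qquad G(r):=\limsup_{n\to\infty}\frac1n\sum_{j\leq n}g_j(r).
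\]
For each $r$, the variables $g_j(r)$ are conditionally i.i.d.\ with conditional mean $G(r)$. If $g(r,w)$ is nondecreasing (nonincreasing) in $r$ for every $w$, then $G$ is a submartingale (supermartingale) along every finite set of times.
\end{lemma}

\begin{proof}
Let $r<r'$. The genealogy on $(r,r']$ of the particles at time $r'$ is an exchangeable coalescent. Its edges carry independent increments of $W$, both are independent of the past up to time $r$, and its blocks descend from distinct levels at time $r$. So if $(X_{j,r})_j$ is exchangeable given some information available at time $r$, then $(X_{j,r'})_j$ is exchangeable given the same information. Starting from $r=0$, the first claim follows from de Finetti's theorem.

Let $r_1<r_2<\cdots$ and let $\mathcal G_i$ be generated by $G(r_1),\ldots,G(r_i)$. Since $G(r_i)$ is invariant under finite permutations of $(X_{j,r_i})_j$, induction shows that $(X_{j,r_i})_j$ and $(X_{j,r_{i+1}})_j$ are both exchangeable given $\mathcal G_i$. The ancestor of level $1$ is always at level $1$. In the nondecreasing case we get
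\[
\EE[G(r_{i+1})\mid\mathcal G_i]=\EE[g_1(r_{i+1})\mid\mathcal G_i]\geq\EE[g_1(r_i)\mid\mathcal G_i]=G(r_i).
\]
In the other case the inequality is reversed.
\end{proof}

The next lemma relates the particles to the support at all times.

\begin{lemma}\label{le:support}
Let $F\subset\R^d$ be closed. Almost surely the following holds for every $t\in(0,\zeta)$. If some particle is alive and in $F$ throughout a neighborhood of $t$, then $Z(t-)(F)>0$ and $Z(t)(F)>0$.
\end{lemma}

\begin{proof}
Fix rationals $0<a<b<\zeta$ and apply Lemma \ref{le:freq} to $g(r,w):=1\{w([a,r])\subset F\}$, $r\in[a,b]$. Almost surely, if $g_j(b)=1$ for some $j$, then $G(b)>0$. Let $G_*$ be the infimum of $G$ over the rationals in $[a,b]$. Optional stopping gives $\EE[G(b);G_*<\ep]\leq\ep$ for all $\ep>0$, so a.s.\ $G(b)>0$ implies $G_*>0$. As $F$ is closed, $Z(r)(F)\geq G(r)$. Letting rational $r$ tend to $t$ from either side gives $Z(t-)(F)\geq G_*$ and $Z(t)(F)\geq G_*$ for all $t\in(a,b)$. There are only countably many pairs $a,b$.
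\end{proof}

\subsection{Speed of CDI at all times}
The speed of CDI at a fixed time was found by Berestycki et al.\ \cite{BBL}. For Kingman genealogies it is known to hold at all times simultaneously \cite{DGP}. We need the following lower bound in the presence of multiple births. It is proved in the Appendix.

\begin{proposition}\label{pro:speed}
Almost surely, for every $t\in(0,\zeta)$,
\[
\liminf_{u\to0+}uN(t-u,t)\geq 2Y(t-)/\sigma,
\]
where the right side is $\infty$ if $\sigma=0$.
\end{proposition}

\section{Exceptional times for support propagation}\label{sec:3}
Except in Section \ref{sec:shape}, all the results below concern both (FV) and (SP).

\subsection{Upper bound for the defect}
We first estimate the probability that a given region is vacant at some time in a short interval. A dyadic interval of order $n$ is an interval $(q-2^{-n},q]$, where $2^nq$ is a positive integer. Let $I_n(t)$ be the one that contains $t$.

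\begin{lemma}\label{le:cover}
Fix an open set $V\subset\R^d$ and $\delta,A,\gamma>0$. Put
\[
V_\delta:=\{x:\operatorname{dist}(x,V)\leq\delta\},\qquad f(x):=\nu\{y:|y|>\delta,\ x+y\in V\}.
\]
Let $\mathcal B$ be the set of $t\in(0,\zeta)$ such that
\[
Z(t-)(V_\delta)=0,\qquad\int f\,\dd Z(t-)>\gamma,\qquad A\sigma<2Y(t-).
\]
There are events $F_I$, indexed by the dyadic intervals, with the following properties.
\begin{enumerate}[(a)]
\item For each $\beta<A\gamma$, we have $\PP(F_I)\leq|I|^\beta$ for all sufficiently short $I$.
\item Almost surely, for every $t\in\mathcal B$, the event $F_{I_n(t)}$ occurs for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=(q-2^{-n},q]$ and $\hat I:=(q-1/n,q+1/n)$. Put $F_I:=\emptyset$ unless $\hat I\subset(0,\zeta)$. Otherwise consider the region of times and levels
\[
\mathcal R:=\{(r,j):q-1/n<r\leq q-2^{-n},\ 1\leq j\leq\ell(r)\},\qquad\ell(r):=\lfloor A/(q-r)\rfloor.
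\]
Its area $|\mathcal R|:=\int_{2^{-n}}^{1/n}\lfloor A/u\rfloor\,\dd u$ is asymptotic to $An\log2$. Let $J$ be the number of jumps of size greater than $\delta$ that are made in $\mathcal R$ and land in $V$. Its compensator is
\[
\Gamma:=\int_{q-1/n}^{q-2^{-n}}\sum_{j\leq\ell(r)}f(X_j(r))\,\dd r.
\]
The exponential martingale of a counting process gives
\begin{equation}\label{eq:expJ}
\EE\exp\{-\lambda J+(1-e^{-\lambda})\Gamma\}=1,\qquad\lambda>0.
\end{equation}

Call a particle \emph{restless} if, during the part of its life that lies in $\hat I$, either it makes at least two jumps of size greater than $\delta$, or its path with those jumps removed has oscillation greater than $\delta$. For a particle $p$, let $\tau_p\leq1/n$ be the time it spends in $\mathcal R$, and let $J_p$ be the number of jumps of size greater than $\delta$ that it makes there. Put
\[
J':=\sum_pJ_p1\{p\text{ is restless}\},\qquad F_I:=\{\Gamma\geq\gamma|\mathcal R|,\ J\leq J'\}.
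\]

(a) Condition on the births. Finitely many particles visit $\mathcal R$, their terms in $J'$ are independent, and $J_p$ is Poisson with mean $\bar\nu(\delta)\tau_p$. Fix $\lambda'>0$. The conditional expectation of $e^{\lambda'J_p}1\{J_p\geq2\}$ is at most $C\tau_p^2\leq C\tau_p/n$. If $J_p=1$ and $p$ is restless, then $p$ makes a jump of size greater than $\delta$ during $\hat I$ outside $\mathcal R$, or the oscillation above exceeds $\delta$. This last event is independent of $J_p$, and its probability tends to $0$ as $n\to\infty$, uniformly in $p$, $q$ and the births. So each particle contributes a factor at most $1+o(1)\tau_p$ to the conditional expectation of $e^{\lambda'J'}$. Since $\sum_p\tau_p=|\mathcal R|$,
\begin{equation}\label{eq:expJ'}
\EE e^{\lambda'J'}\leq e^{o(1)|\mathcal R|}.
\end{equation}
For $\eta>0$, use \eqref{eq:expJ} and then \eqref{eq:expJ'} with $\lambda'=\gamma/\eta$ to get
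\begin{align*}
\PP(F_I)&\leq\PP(\Gamma\geq\gamma|\mathcal R|,\ J\leq\eta|\mathcal R|)+\PP(J'>\eta|\mathcal R|)\\
&\leq\exp\{-((1-e^{-\lambda})\gamma-\lambda\eta)|\mathcal R|\}+\exp\{-(\gamma-o(1))|\mathcal R|\}.
\end{align*}
Choose $\lambda$ large and then $\eta$ small, so that $(1-e^{-\lambda})\gamma-\lambda\eta>\beta/A$. This proves (a).

(b) Let $t\in\mathcal B$ and $I=I_n(t)$. The function $f$ is bounded and lower semicontinuous. By Lemma \ref{le:DK}, $Z^{(m)}(r)\to Z(t-)$ as $m\to\infty$ and $r\uparrow t$. All times $r$ occurring in $\mathcal R$ lie in $(t-1/n,t)$ and satisfy $\ell(r)\geq\lfloor An\rfloor$. Hence $\Gamma\geq\gamma|\mathcal R|$ for large $n$. By Proposition \ref{pro:speed}, for large $n$ these times also satisfy
\[
\ell(r)\leq A/(t-r)\leq N(r,t).
\]
Suppose that $J>J'$ for such an $n$. Then a particle that is not restless jumps into $V$ in $\mathcal R$, by a jump of size greater than $\delta$. By \eqref{eq:alive} it is alive at $t$, and it stays in $V_\delta$ throughout a neighborhood of $t$. Lemma \ref{le:support} gives $Z(t-)(V_\delta)>0$, a contradiction.
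\end{proof}

For $\theta>0$ write $\mathcal E(\theta):=\{t>0:\Theta(X(t))\geq\theta\}$, with $\Theta$ as in \eqref{eq:defect}.

\begin{theorem}\label{th:upper}
Let $E\subset(0,\infty)$ be deterministic and let $\theta>0$. If $\sigma\dim E<2\theta$, then $E\cap\mathcal E(\theta)=\emptyset$ a.s. Otherwise
\[
\dim(E\cap\mathcal E(\theta))\leq\dim E-2\theta/\sigma\qquad\text{a.s.}
\]
In particular, almost surely $\Theta(X(t))\leq\sigma/2$ for all $t>0$.
\end{theorem}

\begin{proof}
We first prove the first two claims, under $\PP$, for the set
\[
\mathcal E^-(\theta):=\{t\in(0,\zeta):\Theta(X(t-))\geq\theta\}.
\]
Fix $\beta>0$ with $\sigma\beta<2\theta$, and let $t\in\mathcal E^-(\theta)$. Since $\Theta(X(t-))=Y(t-)\Theta(Z(t-))$, there are positive rationals $A,\gamma$ with
\[
A\sigma<2Y(t-),\qquad\gamma<\Theta(Z(t-)),\qquad A\gamma>\beta.
\]
The open set $S(Z(t-))^c$ is an increasing union of sets $V$, each a finite union of rational open balls whose closures it contains. By monotone convergence, $t$ belongs to the set $\mathcal B$ of Lemma \ref{le:cover} for one such $V$ and a small rational $\delta$. Thus $\mathcal E^-(\theta)$ is a.s.\ covered by a fixed countable family of sets of the form
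\[
\mathcal B_m:=\{t:F_{I_n(t)}\text{ occurs for all }n\geq m\},
\]
where $\PP(F_I)\leq|I|^\beta$ for all $I$ of order at least $m$.

Let $s>\dim E$. There are covers $\mathcal U_k$ of $E$ by dyadic intervals of order at least $m$ with $\sum_{I\in\mathcal U_k}|I|^s\leq2^{-k}$. The intervals $I\in\mathcal U_k$ for which $F_I$ occurs cover $E\cap\mathcal B_m$, and
\[
\EE\sum_{I\in\mathcal U_k}1_{F_I}|I|^{s-\beta}\leq2^{-k}.
\]
If $\sigma\dim E<2\theta$, we may take $s=\beta>\dim E$, and then $E\cap\mathcal B_m=\emptyset$ a.s. Otherwise $s>\beta$, and $\dim(E\cap\mathcal B_m)\leq s-\beta$ a.s. Let $s\downarrow\dim E$ and $\beta\uparrow2\theta/\sigma$.

It remains to consider the times $t_i$, which are deterministic under $\PP$. The result just proved, applied to the countable set $\{t_i\}$, gives $\Theta(X(t_i-))=0$ a.s. Almost surely no $W_j$ jumps at $t_i$. By Lemma \ref{le:support}, applied to all rational closed balls, the locations of the particles present just before $t_i$ belong to both $S(X(t_i-))$ and $S(X(t_i))$. The children born at $t_i$ add no new location. By Lemma \ref{le:DK}, both supports are therefore the closure of this set of locations. Whether $\Theta(\mu)$ vanishes depends only on $S(\mu)$, so $\Theta(X(t_i))=0$. Hence $\mathcal E(\theta)\subset\mathcal E^-(\theta)$ a.s.

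For the last claim, take $E=(0,\infty)$ and all rational $\theta>\sigma/2$.
\end{proof}

\subsection{Confinement of the ancestral process}
We next construct exceptional times at the cost predicted by Theorem \ref{th:upper}. The construction weights each time by a positive martingale, as in Kahane \cite{K87}, and ends with the usual second moment and energy argument, which is also used in \cite{HM26}. Write
\[
\mathcal I_s(m):=\iint|t-t'|^{-s}\,m(\dd t)\,m(\dd t').
\]
We use two standard facts \cite[Chapter 8]{M95}. A set that carries a nonzero measure $m$ with $\mathcal I_s(m)<\infty$ has dimension at least $s$. A Borel set of dimension greater than $s>0$ contains the compact support of a probability measure $m$ with $\mathcal I_s(m)<\infty$.

\begin{definition}
Let $K$ be a compact neighborhood of $0$ in $\R^d$, let $\delta,h>0$, and let $[a,b]\subset(0,\zeta)$. For $t\in(a,b]$ put $t^\circ:=a\vee(t-h)$. We call $t$ \emph{confined} if
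\[
X_j(t)-X_{j,t}(t^\circ)\in K+\bar B_\delta\qquad\text{for all }j\geq1.
\]
\end{definition}

If $t$ is confined and $N(t^\circ,t)<\infty$, then Lemma \ref{le:DK} gives
\begin{equation}\label{eq:union}
S(X(t))\subset\bigcup_{i\leq N(t^\circ,t)}\big(X_i(t^\circ)+K+\bar B_\delta\big).
\end{equation}
The set of confined times depends only on the births and the increments of the $W_j$ in $(a,b]$.

\begin{proposition}\label{pro:confine}
Suppose that $\sigma>0$. Fix $K$ and $\delta$ as above, $y>0$, $\eta\in(0,1)$ and $\beta>2y\nu(K^c)/\sigma$. There is $h_0>0$, depending only on these quantities, $\sigma$ and the law of $W$, with the following property. Let $h=2^{-k_0}\leq h_0$ with $k_0$ a positive integer, let $Y\leq y$ on $[a,b]\subset(0,\zeta)$, and let $m$ be a probability measure on $[a,b]$ with $\mathcal I_s(m)<\infty$ for some $s>\beta$. Then
\[
\PP\big(\dim\{t\in S(m):t\text{ is confined}\}\geq s-\beta\big)\geq\frac{(1-\eta)^2}{1+eh^\beta\mathcal I_\beta(m)}.
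\]
\end{proposition}

\begin{proof}
Choose $A>2y/\sigma$ such that $\chi:=\beta/A-\nu(K^c)>0$. Put $\ep_k:=2^{-k/8}$ and $\delta_k:=2^{-k/32}$. We take $h$ so small that
\begin{equation}\label{eq:h}
\bar B_{\ep_{k_0}}\subset K,\qquad\sum_{k\geq k_0}(\ep_k+\delta_k)\leq\delta.
\end{equation}
Constants below do not depend on the environment, $a$, $b$, $m$, $h$ or $t$.

\smallskip
\emph{Step 1: forbidden jumps.} Fix $t\in(a,b]$. For $k\geq k_0$, \emph{stage $k$} is the set of times $r>t^\circ$ with $2^{-k-1}\leq t-r<2^{-k}$. A jump in stage $k$ is \emph{large} if its size exceeds $\ep_k$. For $r\in(t^\circ,t)$ define the \emph{permitted set} $P_j(r)$ as follows. It equals $K$ if the ancestral path $X_{j,r}$ has no large jump in $(t^\circ,r)$. It equals $\bar B_{\ep_k}$ if the last such jump is in stage $k$. By \eqref{eq:h}, the permitted set decreases along each ancestral path.

Put $\ell(r):=\lfloor A/(t-r)\rfloor$. A jump of $W_j$ at time $r\in(t^\circ,t)$ is \emph{forbidden} if $j\leq\ell(r)$ and the jump does not belong to $P_j(r)$. Forbidden jumps are large. For $r\in(t^\circ,t)$ let
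\begin{align*}
\Gamma_t(r)&:=\int_{t^\circ}^r\sum_{j\leq\ell(u)}\nu(P_j(u)^c)\,\dd u,\\
Q_t(r)&:=e^{\Gamma_t(r)}1\{\text{no forbidden jump in }(t^\circ,r]\},\\
\mathcal C_t(r)&:=\Big\{\Gamma_t(u)\leq1+\beta\log\frac h{t-u}\text{ for all }u\in(t^\circ,r]\Big\},
\end{align*}
and $\hat Q_t(r):=Q_t(r)1_{\mathcal C_t(r)}$. For $r\leq t^\circ$ put $Q_t(r)=\hat Q_t(r)=1$. Let $\mathcal F_r$ be generated by all the births, at all times, and by the $W_j$ up to time $r$. The process $\Gamma_t$ is the compensator of the number of forbidden jumps, and it is bounded on $[t^\circ,r]$ for each $r<t$. So $Q_t$ is an $(\mathcal F_r)$-martingale on $[0,t)$, and $\hat Q_t$ is a supermartingale satisfying
\begin{equation}\label{eq:Qbound}
\hat Q_t(r)\leq1+e\Big(\frac h{t-r}\Big)^\beta.
\end{equation}

Let $\mathcal H_t$ be the event on which both of the following hold.
\begin{enumerate}[(H1)]
\item $N(r,t)\leq A/(t-r)$ for all $r\in[t^\circ,t)$.
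\item For all $j$ and all $k\geq k_0$, the increment of $X_{j,t}$ over stage $k$, with its large jumps removed, has size at most $\delta_k$.
\end{enumerate}
For $n$ with $2^{-n}<a$ put $M_n(t):=\hat Q_t(t-2^{-n})1_{\mathcal H_t}$. We claim that, if $M_n(t)>0$ and $t-2^{-n}>t^\circ$, then
\begin{equation}\label{eq:almost}
X_{j,t}(t-2^{-n})-X_{j,t}(t^\circ)\in K+\bar B_\delta\qquad\text{for all }j.
\end{equation}
Indeed, by (H1) this ancestral line has level at most $\ell(r)$ at each time $r\in(t^\circ,t)$. So each of its jumps in $(t^\circ,t-2^{-n}]$ lies in its permitted set. Its first large jump lies in $K$. After a large jump in stage $k$, the next one has size at most $\ep_k$ and hence occurs in a later stage. The sizes of the large jumps after the first thus sum to at most $\sum_{k\geq k_0}\ep_k$. Now (H2) and \eqref{eq:h} give \eqref{eq:almost}.

\smallskip
\emph{Step 2: the events $\mathcal H_t$ and $\mathcal C_t(r)$ are likely.} Since $A>2y/\sigma$, the Kingman comparison shows that the probability of (H1) tends to $1$ uniformly as $h\to0$.

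Let $W^\ep$ be $W$ with its jumps of size greater than $\ep\leq1$ removed. The mean of $W^\ep(u)$ is at most $Cu/\ep$ in size. Each coordinate has variance at most $Cu$ and fourth cumulant at most $Cu\ep^2$. For $u\leq2^{-k}$ this gives
\[
\EE|W^{\ep_k}(u)|^4\leq C(u^4\ep_k^{-4}+u^2+u\ep_k^2)\leq C2^{-5k/4}.
\]
Under (H1) there are at most $A2^{k+1}$ distinct ancestral lines in stage $k$. Conditioning on the births, we see that the probability that (H1) holds and (H2) fails is at most
\[
C\sum_{k\geq k_0}2^k\,2^{-5k/4}\,\delta_k^{-4}\leq Ch^{1/8}.
\]

Next apply Lemma \ref{le:freq} to $g_j(r):=\nu(P_j(r)^c)-\nu(K^c)$, $r\in(t^\circ,t)$. This functional is nondecreasing along paths, and
\[
0\leq g_j(r)\leq C(t-r)^{-1/4},\qquad\EE G(r)=\EE g_1(r)\leq\sum_{k\geq k_0}2^{-k}\bar\nu(\ep_k)^2\leq Ch^{1/2}.
\]
By Doob's inequality, the supremum of $G$ over any fixed countable set exceeds $\chi$ with probability at most $Ch^{1/2}$. Taking for this set an independent i.i.d.\ uniform sequence in $(t^\circ,t)$, we get the same bound for the essential supremum of $G$. Conditional independence gives
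\[
\EE\int_{t^\circ}^t\Big|\sum_{j\leq\ell(r)}\big(g_j(r)-G(r)\big)\Big|\,\dd r\leq C\int_0^hu^{-1/2}u^{-1/4}\,\dd u\leq Ch^{1/4}.
\]
Hence, outside an event of probability $Ch^{1/4}$, for all $r\in(t^\circ,t)$,
\[
\Gamma_t(r)\leq1+\int_{t^\circ}^r\frac{A(\nu(K^c)+\chi)}{t-u}\,\dd u\leq1+\beta\log\frac h{t-r}.
\]
We can therefore choose $h_0$ so that $\PP(\mathcal C_t(r)\cap\mathcal H_t)\geq1-\eta$ for all $t\in(a,b]$ and $r\in(t^\circ,t)$.

\smallskip
\emph{Step 3: moments of $M_n$.} Fix $r\in(t^\circ,t)$. Condition on the births and on the $W_j$ with their large jumps removed, which together determine $\mathcal H_t$. The large jumps in $(t^\circ,r]$ on the levels up to $\ell(r)$ form an independent Poisson process with finite intensity. Since levels do not increase backwards, this process determines $Q_t(r)$ and $\mathcal C_t(r)$.

Go through its points in time order, and erase each point that is forbidden when the permitted sets are computed from the points retained so far. The intensity of the retained process is the original intensity multiplied by the indicator of not being forbidden. By the likelihood formula for point processes \cite{J75}, its law has density $Q_t(r)$ with respect to the Poisson law. Erasing large jumps can only enlarge the permitted sets, and so can only decrease $\Gamma_t$. Thus $\mathcal C_t(r)$ holds for the retained process whenever it holds for the original one, and
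\[
\EE\big[Q_t(r);\mathcal C_t(r)\cap\mathcal H_t\big]\geq\PP(\mathcal C_t(r)\cap\mathcal H_t).
\]
If $t-2^{-n}\leq t^\circ$, then $M_n(t)=1_{\mathcal H_t}$. In all cases Step 2 yields
\begin{equation}\label{eq:first}
\EE M_n(t)\geq1-\eta.
\end{equation}
For $t<t'$, the supermartingale property of $\hat Q_{t'}$ and \eqref{eq:Qbound} give
\begin{equation}\label{eq:second}
\EE[M_n(t)M_n(t')]\leq\EE\big[\hat Q_t(t-2^{-n})\,\hat Q_{t'}(t-2^{-n})\big]\leq1+e\Big(\frac h{t'-t}\Big)^\beta.
\end{equation}

\smallskip
\emph{Step 4: passage to the limit.} Let $\mu_n(\dd t):=M_n(t)\,m(\dd t)$ on $(a,b]$, and let $|\mu_n|$ be its mass. The measure $m$ has no atoms. Put $\Sigma:=1+eh^\beta\mathcal I_\beta(m)$. By \eqref{eq:first} and \eqref{eq:second},
\[
\EE|\mu_n|\geq1-\eta,\qquad\EE|\mu_n|^2\leq\Sigma,\qquad\EE\,\mathcal I_{s-\beta}(\mu_n)\leq\Sigma',
\]
where $\Sigma':=\mathcal I_{s-\beta}(m)+eh^\beta\mathcal I_s(m)<\infty$. For $0<\ep<1-\eta$, the Paley--Zygmund and Markov inequalities give
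\[
\PP\big(|\mu_n|>\ep,\ \mathcal I_{s-\beta}(\mu_n)\leq1/\ep\big)\geq(1-\eta-\ep)^2/\Sigma-\ep\Sigma'.
\]
With at least this probability, the event occurs for infinitely many $n$. The energy bound also bounds the masses. So a subsequence then converges weakly to a nonzero measure $\mu$ on $S(m)$, and $\mathcal I_{s-\beta}(\mu)<\infty$ by lower semicontinuity. In particular $\mu$ has no atoms.

Let $t\in S(\mu)$ be such that $t>a$, no birth occurs at $t$, and no $W_j$ jumps at $t$ or at $t-h$. This excludes only countably many points. Along a subsequence there are $\tau_n\to t$ with $M_n(\tau_n)>0$. Fix $j$. No birth affects the lowest $j$ levels in some neighborhood of $t$. Hence, for large $n$, the paths $X_{j,\tau_n}$ and $X_{j,t}$ agree up to time $t\wedge\tau_n$, and
\[
X_{j,\tau_n}(\tau_n-2^{-n})=X_j(\tau_n-2^{-n})\to X_j(t),\qquad X_{j,\tau_n}(\tau_n^\circ)\to X_{j,t}(t^\circ).
\]
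If $t^\circ=a$, the second limit uses $\tau_n^\circ\geq a$ and right continuity. By \eqref{eq:almost}, $t$ is confined. Thus $\mu$ is carried by the confined times in $S(m)$. Let $\ep\to0$ to finish the proof.
\end{proof}

\subsection{Times of compact support}
Let $H$ be the set of $t\in(0,\zeta)$ such that $S(X(t))$ is compact.

\begin{theorem}\label{th:compact}
Suppose that $\sigma>0$, and let $E\subset(0,\infty)$ be a deterministic Borel set. Then almost surely
\[
\dim(E\cap H)=\dim(E\cap(0,\zeta)).
\]
In particular, almost surely $H$ has dimension one in every nonempty open subinterval of $(0,\zeta)$.
\end{theorem}

\begin{proof}
Fix the environment and let $0<\beta<s<\dim(E\cap(0,\zeta))$. Choose a probability measure $m$ with $\mathcal I_s(m)<\infty$ and $S(m)\subset E\cap[a,b]$, where $[a,b]\subset(0,\zeta)$. Put $y:=\sup_{[a,b]}Y$, and take a closed ball $K$ so large that $2y\nu(K^c)/\sigma<\beta$. By \eqref{eq:union}, confined times belong to $H$. Apply Proposition \ref{pro:confine}, and let $h\to0$ and then $\eta\to0$. We obtain $\dim(E\cap H)\geq s-\beta$ a.s., which proves the formula. For the last claim, let $E$ run through the intervals with rational endpoints.
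\end{proof}

\begin{corollary}\label{co:dichotomy}
Let $E\subset(0,\infty)$ be a Borel set. Property \eqref{eq:IP} holds almost surely for all $t\in E$ simultaneously if and only if $\sigma\dim E=0$.
\end{corollary}

\begin{proof}
If $\sigma\dim E=0$, apply Theorem \ref{th:upper} with $\theta=1/k$ for all $k\geq1$. Otherwise $\dim(E\cap(0,T))>0$ for some $T$. The event $\{\zeta>T\}$ has positive probability, and on it $E\cap H\neq\emptyset$ a.s.\ by Theorem \ref{th:compact}. A nonempty compact set is not mapped into itself by a nonzero translation, so \eqref{eq:IP} fails on $H$.
\end{proof}

\begin{example}
Suppose that $S(\nu)=\R^d$. For a Beta-Fleming-Viot process, and for the superprocess with $\psi(q)=q^{1+\beta}$, $0<\beta<1$, almost surely $S(X(t))=\R^d$ for all $t\in(0,\zeta)$. Adding an arbitrarily small binary component creates a dense set of times of compact support.
\end{example}

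\subsection{Exact dimensions for $\Lambda$-Fleming-Viot process}\label{sec:shape}
For a nonempty open set $D\subset\R^d$ define
\[
\kappa(D):=\inf_{x\in D}\nu\{y:x+y\notin D\}<\infty,
\]
and let $\mathcal T(D)$ be the set of $t\in(0,\zeta)$ such that $S(X(t))$ is contained in some translate of $D$. By \eqref{eq:defect},
\begin{equation}\label{eq:kappa}
\Theta(X(t))\geq Y(t)\kappa(D),\qquad t\in\mathcal T(D).
\end{equation}
The following lemma holds in any environment, and so applies to both models.

\begin{lemma}\label{le:trial}
Let $\sigma,y,T>0$ and $2y\kappa(D)/\sigma<\beta<1$. There is $p>0$, depending only on $\sigma,y,T,D,\beta$ and the law of $W$, with the following property. For every interval $[a',a'+T]\subset(0,\zeta)$ on which $Y\leq y$, there is an event of $\PP$-probability at least $p$, determined by the births and the increments of the $W_j$ in $(a',a'+T]$, on which a.s.
\[
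\dim\big(\mathcal T(D)\cap(a',a'+T]\big)\geq1-\beta.
\]
\end{lemma}

\begin{proof}
After translating $D$, we may assume that $0\in D$ and $2y\nu(D^c)/\sigma<\beta$. Choose a compact neighborhood $K\subset D$ of $0$ with $2y\nu(K^c)/\sigma<\beta$, and then $\delta>0$ with $K+\bar B_{2\delta}\subset D$.

Apply Proposition \ref{pro:confine} with $\eta=1/2$, a fixed $h\leq h_0\wedge(T/2)$, $a=a'+T/2$, $b=a+h$, and $m$ uniform on $[a+h/2,b]$. Then $h^\beta\mathcal I_\beta(m)$ depends only on $\beta$, and we may let $s\uparrow1$. So the confined times in $[a+h/2,b]$ have dimension at least $1-\beta$ with probability at least some $p_1=p_1(\beta)>0$. By the Kingman comparison there is $n_0$ such that
\[
\PP(N(a,a+h/2)>n_0)\leq p_1/2.
\]
Let $\Omega_1$ be the event that the dimension bound holds and $N(a,a+h/2)\leq n_0$. It has probability at least $p_1/2$.

Choose $u\in(0,T/2]$ with $n_0\PP(|W(u)|>\delta)\leq1/2$. Let $\Omega_2$ be the event that $N_{n_0}(a-u,a)=1$ and $|X_j(a)-X_{j,a}(a-u)|\leq\delta$ for all $j\leq n_0$. By the Kingman comparison, the first condition has probability at least some $p_2>0$. Given the births, the second has probability at least $1/2$.

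The events $\Omega_1$ and $\Omega_2$ concern disjoint time intervals, so their intersection has probability at least $p_1p_2/4$. On it, \eqref{eq:union} gives
\[
S(X(t))\subset X_1(a-u)+K+\bar B_{2\delta}\subset X_1(a-u)+D
\]
for every confined $t\in[a+h/2,b]$.
\end{proof}

\begin{theorem}\label{th:shape}
Let $X$ be a $\Lambda$-Fleming-Viot process, and let $D\subset\R^d$ be nonempty and open. If $\kappa(D)>\sigma/2$, then $\mathcal T(D)=\emptyset$ a.s. If $\sigma>0$ and $\kappa(D)\leq\sigma/2$, then almost surely, for every $T\geq0$,
\[
\dim\big(\mathcal T(D)\cap(T,\infty)\big)=1-2\kappa(D)/\sigma.
\]
\end{theorem}

\begin{proof}
The first claim and the upper bound follow from \eqref{eq:kappa} and Theorem \ref{th:upper}. For the lower bound, let $2\kappa(D)/\sigma<\beta<1$ and apply Lemma \ref{le:trial} with $y=1$ to the intervals $[k,k+1]$, $k\geq1$. The resulting events are independent under $\PP$ and have probability at least $p$. So infinitely many of them occur. Let $\beta\downarrow2\kappa(D)/\sigma$.
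\end{proof}

The next result shows that Theorem \ref{th:upper} is sharp. Its hypothesis holds for every absolutely continuous $\nu$, and for every atomless $\nu$ if $d=1$.

\begin{corollary}\label{co:spectrum}
Let $X$ be a $\Lambda$-Fleming-Viot process with $\sigma>0$, and suppose that every sphere in $\R^d$ is $\nu$-null. Put $\theta_*:=(\sigma/2)\wedge\nu(\R^d)$. Then almost surely
\[
\sup_{t>0}\Theta(X(t))=\theta_*\qquad\text{and}\qquad\dim\mathcal E(\theta)=1-2\theta/\sigma\quad\text{for all }\theta\in(0,\theta_*).
\]
\end{corollary}

\begin{proof}
We first show that $R\mapsto\kappa(B_R)$ is continuous. Let
\[
\phi(R,x):=\nu\{y:|x+y|\geq R\}=\nu\{y:|x+y|>R\}.
\]
This function is lower semicontinuous by Fatou's lemma, and continuous on $\{|x|<R\}$ by dominated convergence. The latter property shows that $\kappa(B_R)$ is upper semicontinuous.

Let $|x|=R$ and $0<\ep<1$. If $|y|<R$ and $|x+y|\leq R$, then
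\[
|(1-\ep)x+y|=|(1-\ep)(x+y)+\ep y|<R.
\]
Together with dominated convergence on $\{|y|\geq R\}$, this gives $\limsup_{\ep\to0}\phi(R,(1-\ep)x)\leq\phi(R,x)$. Hence $\kappa(B_R)=\min_{|x|\leq R}\phi(R,x)$, which is lower semicontinuous in $R$ by compactness.

Since $\bar\nu(2R)\leq\kappa(B_R)\leq\bar\nu(R)$, every $\theta\in(0,\theta_*)$ equals $\kappa(B_R)$ for some $R$. Then $\mathcal T(B_R)\subset\mathcal E(\theta)$. Theorems \ref{th:upper} and \ref{th:shape} give the dimension for all rational $\theta$, and monotonicity gives it for all $\theta$. The value of the supremum follows from this, \eqref{eq:law} and the bound $\Theta(X(t))\leq\nu(\R^d)$.
\end{proof}

\subsection{Exact size of the support for stable motion}
We return to both models. Let $\sigma>0$ and let $W$ be isotropic $\alpha$-stable, $0<\alpha<2$. Then $\nu$ has a density proportional to $|y|^{-d-\alpha}$, and $\bar\nu(r)=\bar\nu(1)r^{-\alpha}$. Put
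\[
\rho:=\big(2\bar\nu(1)/\sigma\big)^{1/\alpha}.
\]
For $t\in(0,\zeta)$, let $R_{\rm vol}(t)\in[0,\infty]$ be the radius of a ball with the same Lebesgue measure as $S(X(t))$. Let $R_{\rm out}(t)\geq R_{\rm vol}(t)$ be the infimum of the radii of the balls containing $S(X(t))$.

\begin{theorem}\label{th:stable}
The following statements hold almost surely. In case (SP), parts (b) and (c) are asserted on the event $\{\zeta<\infty\}$.
\begin{enumerate}[(a)]
\item $R_{\rm vol}(t)\geq\rho Y(t)^{1/\alpha}$ for all $t\in(0,\zeta)$.
\item For all $x>\rho$ and $T\in[0,\zeta)$, each of the sets
\[
\{t:R_{\rm out}(t)\leq xY(t)^{1/\alpha}\}\subset\{t:R_{\rm vol}(t)\leq xY(t)^{1/\alpha}\}\subset\mathcal E(\bar\nu(x))
\]
meets $(T,\zeta)$ in a set of dimension $1-(\rho/x)^\alpha$.
\item $\displaystyle\liminf_{t\uparrow\zeta}\frac{R_{\rm out}(t)}{Y(t)^{1/\alpha}}=\liminf_{t\uparrow\zeta}\frac{R_{\rm vol}(t)}{Y(t)^{1/\alpha}}=\rho$ \ and \ $\displaystyle\limsup_{t\uparrow\zeta}\Theta(X(t))=\frac\sigma2$.
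\end{enumerate}
\end{theorem}

\begin{proof}
If a set $F$ has the same volume as $B_r$, then $B_r\setminus F$ and $F\setminus B_r$ have equal volumes. Since the density of $\nu$ is radially decreasing, $\nu(F^c)\geq\bar\nu(r)$. This also holds for $r=0$, when both sides are infinite. It follows that $\kappa(B_r)=\bar\nu(r)$ and
\[
\Theta(X(t))\geq Y(t)\,\bar\nu(R_{\rm vol}(t)).
\]
With \eqref{eq:law} this gives (a). It also gives the inclusions in (b). Since $2\bar\nu(x)/\sigma=(\rho/x)^\alpha$, the upper bound in (b) follows from Theorem \ref{th:upper}. By monotonicity it is enough to treat a fixed $x$. In case (FV), the lower bound is Theorem \ref{th:shape} with $D=B_x$.

In case (SP), fix $\eta\in(0,1/2)$ and $\beta$ with $(\rho/x)^\alpha/(1-\eta)<\beta<1$. For $y_k:=2^{-k}<Y(0)$ define
\[
T_k:=\inf\{t:Y(t)\leq(1-\eta/2)y_k\}.
\]
On $\{\zeta<\infty\}$ these times increase to $\zeta$. As $Y$ has no negative jumps, $Y(T_k)=(1-\eta/2)y_k$ when $T_k<\infty$. Let $\Omega_k$ be the event that $T_k<\infty$ and
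\[
(1-\eta)y_k\leq Y\leq y_k\quad\text{on }[T_k,T_k+y_k].
\]
It is determined by $Y$ up to time $T_{k+1}$, and it implies $T_k+y_k<T_{k+1}$. By the strong Markov property and \eqref{eq:lamperti}, its conditional probability at time $T_k<\infty$ is at least the probability that
\[
\sup_{u\leq1}|L(y_k^2u)-L(0)|<\eta y_k/2.
\]
Since $y^2\psi(q/y)\to\sigma q^2/2$ as $y\to0$, the process $(L(y^2\,\cdot)-L(0))/y$ converges in law to a Brownian motion. So this probability is bounded away from $0$ for large $k$. By the conditional Borel--Cantelli lemma, infinitely many $\Omega_k$ occur a.s.\ on $\{\zeta<\infty\}$.

Fix such an environment. For each $k$ for which $\Omega_k$ occurs, divide time and mass by $y_k$ and space by $y_k^{1/\alpha}$. The result is a lookdown system with the same $\sigma$ and the same law of $W$, and $[T_k,T_k+y_k]$ becomes a unit interval on which the mass is at most $1$. Apply Lemma \ref{le:trial} to the ball $D$ of radius $x(1-\eta)^{1/\alpha}$, for which $2\kappa(D)/\sigma<\beta$. With $\PP$-probability at least $p>0$, not depending on $k$, the times in $(T_k,T_k+y_k]$ with
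\[
R_{\rm out}(t)\leq x\big((1-\eta)y_k\big)^{1/\alpha}\leq xY(t)^{1/\alpha}
\]
have dimension at least $1-\beta$. The intervals are disjoint, so the events supplied by the lemma are independent, and infinitely many occur. Letting $\eta\downarrow0$ and $\beta\downarrow(\rho/x)^\alpha$ proves (b).

Part (c) follows from (a), \eqref{eq:law} and (b) by letting $x\downarrow\rho$.
\end{proof}

\begin{example}
Consider the classical Fleming-Viot process, $\Lambda=\delta_0$, with standard Cauchy motion on $\R$. Here $\nu(\dd y)=\dd y/(\pi y^2)$ and $\rho=4/\pi$. Almost surely the Lebesgue measure of the support is at least $8/\pi$ at every positive time. For each $l>8/\pi$, the support fits into an interval of length $l$ at a set of times of dimension $1-8/(\pi l)$.
\end{example}

\begin{remark}
Let $\psi(q)=q^2/2$. Theorem \ref{th:compact} contains \cite[Theorem 1.1]{HM26}. Tribe \cite{T92} proved that $Z(t)$ converges to a point mass as $t\uparrow\zeta$. Combining this with Theorem \ref{th:stable}(b) and letting $x\to\infty$ gives \cite[Theorem 1.2]{HM26}. Part (c) identifies the exact rate of that collapse.
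\end{remark}

\begin{remark}
We do not decide whether the value $\sigma/2$ in \eqref{eq:law} is attained, or whether $\mathcal T(D)$ is empty when $\kappa(D)=\sigma/2>0$. By Theorem \ref{th:upper}, for $\sigma>0$ both sets of times have dimension zero.
\end{remark}

\appendix
\section{Speed of CDI at all times}
We first show that multiple births are negligible on the Kingman scale near every time.

\begin{lemma}\label{le:env}
For almost every environment and every $t\in(0,\zeta)$,
\[
\lim_{u\to0+}\sum_{i:\,0<|t_i-t|<u}\min(x_i,x_i^2/u)=0.
\]
\end{lemma}

\begin{proof}
Let $(s_i,z_i)$ be a Poisson process on $(0,\infty)^2$ with intensity $\dd s\,\Pi(\dd z)$, where $\int(z\wedge z^2)\,\Pi(\dd z)<\infty$. Let $U^\ep(s)$ be the compensated sum of the $z_i>\ep$ with $s_i\leq s$. By the L\'evy--It\^o theorem \cite[Theorem 19.2]{Sato}, almost surely $U^\ep$ converges locally uniformly to a c\`adl\`ag process $U$ as $\ep\downarrow0$.

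Let $I$ be $(s-u,s)$ or $(s,s+u)$, and write $U^\ep(I)$ for the increment of $U^\ep$ over this open interval. Since $\min(z,z^2/u)=u^{-1}\int_0^uz1\{z>\ep\}\,\dd\ep$,
\[
\sum_{s_i\in I}\min(z_i,z_i^2/u)=\frac1u\int_0^uU^\ep(I)\,\dd\ep+\int z(z\wedge u)\,\Pi(\dd z).
\]
As $u\to0$, the first term tends to $0$ for every $s>0$, by uniform convergence and the existence of one-sided limits of $U$. The second tends to $0$ by dominated convergence.

Taking $\Pi(\dd z)=z^{-2}\Lambda(\dd z)$ on $(0,1)$ proves the lemma in case (FV). In case (SP), take the jumps of $L$ in \eqref{eq:lamperti} and $s=\int_0^tY(r)\,\dd r$. Near $t$ we have $1/C\leq Y\leq C$. So for small $u$, a jump with $0<|t_i-t|<u$ has $0<|s_i-s|<Cu$ and $x_i\leq Cz_i$. It remains to note that $\min(x_i,x_i^2/u)\leq C^3\min(z_i,z_i^2/(Cu))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:speed}]
Fix an environment as in Lemma \ref{le:env}, and rationals $A,c>0$ with $Ac<2$. It suffices to show that a.s.\ $\liminf_{u\to0+}uN(t-u,t)\geq A$ for all $t\in(0,\zeta)$ with $\sigma/Y(t-)<c$. Choose a large integer $M>A$ and then a small $\eta>0$ such that
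\begin{equation}\label{eq:choice}
\frac1{A+7M^2\eta}-\frac1M>\frac c2+\eta+\frac{6M^2\eta}{A^2}.
\end{equation}
For $1/n<q<\zeta$, call the interval $I=(q-1/n,q)$ \emph{quiet} if $\sigma/Y\leq c$ on $I$ and $\sum_{t_i\in I}\min(x_i,nx_i^2)\leq\eta$. We claim that, for all large $n$ and all quiet $I$,
\begin{equation}\label{eq:quiet}
\PP\big(N(q-1/n,q)<An\big)\leq e^{-M^2\eta n}+Ce^{-\eta\sqrt n}.
\end{equation}

Follow the lowest $Mn$ particles at time $q-$ backwards through $I$. At a time $t_i\in I$, the number of their ancestors drops by at most $(\xi_i-1)^+$, where $\xi_i$ is the number of selected levels among the lowest $Mn$. The $\xi_i$ are independent binomial variables with means $w_i:=Mnx_i$. We always have $\EE e^{\xi_i}\leq e^{(e-1)w_i}$. If $w_i\leq1$, then also
\[
\EE e^{(\xi_i-1)^+}\leq1+\sum_{k\geq2}e^{k-1}w_i^k/k!\leq1+5w_i^2.
\]
Thus $\Delta:=\sum_{t_i\in I}(\xi_i-1)^+$ satisfies
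\[
\EE e^\Delta\leq\exp\Big(5\sum_{t_i\in I}\min(w_i,w_i^2)\Big)\leq e^{5M^2\eta n},
\]
and so $\PP(\Delta>6M^2\eta n)\leq e^{-M^2\eta n}$.

When there are $k$ ancestors, births of type (i) merge two of them at total rate at most $ck(k-1)/2$. Such a merger increases the reciprocal of their number by $1/(k(k-1))$. Let $\Xi$ be the sum of these increases over the mergers of type (i) that occur while $k\geq An$. For such $k$ we have $n^{3/2}/(k(k-1))\leq Cn^{-1/2}$. The exponential martingale in reversed time therefore gives
\[
\EE\exp(n^{3/2}\Xi)\leq\exp\Big(n^{3/2}\,\frac c{2n}\,(1+Cn^{-1/2})\Big),
\]
and so $\PP(\Xi>(c/2+\eta)/n)\leq Ce^{-\eta\sqrt n}$.

Suppose that $\Delta\leq6M^2\eta n$ and $\Xi\leq(c/2+\eta)/n$, and that the number of ancestors falls below $An$. Let $k_*$ be its last value that is at least $An$. Then $k_*\leq An+1+\Delta\leq(A+7M^2\eta)n$ for large $n$. Summing the increases of the reciprocal until $k_*$ is reached gives
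\[
\frac1{k_*}-\frac1{Mn}\leq\Xi+\frac\Delta{(An)^2}.
\]
This contradicts \eqref{eq:choice}, and \eqref{eq:quiet} follows.

Let $\mathcal Q_n$ consist of the points $k/n^2$, $1\leq k\leq n^3$, and the first $n$ points in an enumeration of $\{t_i\}$. By \eqref{eq:quiet} and the Borel--Cantelli lemma, a.s.\ for all large $n$ we have $N(q-1/n,q)\geq An$ whenever $q\in\mathcal Q_n$ and $(q-1/n,q)$ is quiet.

Now let $t\in(0,\zeta)$ with $\sigma/Y(t-)<c$, and let $q_n$ be the least point of $\mathcal Q_n$ in $[t,\infty)$. If $t\in\{t_i\}$, then $q_n=t$ for large $n$. Otherwise $Y$ is continuous at $t$, and $0\leq q_n-t\leq1/n^2$ for large $n$. In both cases Lemma \ref{le:env} shows that $(q_n-1/n,q_n)$ is quiet for large $n$. For such $n$ and $0<u\leq1/n-1/n^2$, monotonicity gives
\[
N(t-u,t)\geq N(q_n-1/n,t)\geq N(q_n-1/n,q_n)\geq An.
\]
The largest $n$ with $u\leq1/n-1/n^2$ is asymptotic to $1/u$ as $u\to0+$. This completes the proof.
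\end{proof}

\end{document}
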